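\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FamilyF}{\mathscr{F}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}

\begin{document}

\title[The Loop Problem for Rees Matrix and Regular Semigroups]
{The Loop Problem for Rees Matrix Semigroups and for Regular Semigroups
with Finitely Many Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finitely generated regular semigroups with finitely
many idempotents whose loop problem is context-free, extending a theorem
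of Kambites on completely zero-simple semigroups. The condition is that
each group in an explicit finite list be virtually free. The maximal
subgroups alone do not suffice: a union of four free groups can have
undecidable loop problem. We also show that the loop problem of a
semigroup is a rational transduction of that of every finitely generated
Rees matrix semigroup over it, whatever the sandwich matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The words which represent the identity of a finitely generated group form
a language, its \textit{word problem}, from which much of the structure of
the group can be read. The best known instance is the theorem of Muller
and Schupp \cite{Muller83}, completed by Dunwoody \cite{Dunwoody85}, that
this language is context-free precisely for the virtually free groups.
Kambites \cite{KambitesLoop} proposed the \textit{loop problem}, the
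language of closed walks at the identity of the Cayley graph, as a
counterpart for semigroups. He asked which semigroups have context-free
loop problem, and gave the answer for completely simple semigroups.

In \cite{KambitesRees} he went on to consider a finitely generated Rees
matrix semigroup $M$ over an arbitrary semigroup $S$. Membership of the
loop problem in a suitably closed family of languages passes from $S$ to
$M$ \cite[Theorem~4.2]{KambitesRees}, and it passes back provided that $S$
is a monoid and the sandwich matrix contains a unit
\cite[Theorem~5.3]{KambitesRees}. Consequently a finitely generated
completely zero-simple semigroup has context-free loop problem exactly
when its maximal subgroups are virtually free
\cite[Corollary~6.2]{KambitesRees}. We know of no later extension of these
results. More is known about the simpler language of words $u \# v^{\rm rev}$
with $u = v$ in the semigroup, which records only the closed walks that
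change direction once. For that language, Brough, Cain and Pfeiffer
\cite[Theorem~7]{BCP} proved that the Rees matrix construction preserves
and reflects context-freeness, and Brough \cite{Brough} proved that the
language is context-free for every union of finitely many finitely
generated virtually free groups.

Here we extend the results of \cite{KambitesRees} in two directions.
First, we remove all hypotheses on $S$ and on the sandwich matrix from the
passage from $M$ to $S$ (Theorem~\ref{thm_rees}). Second, and principally,
we answer Kambites's question for all regular semigroups with finitely
many idempotents (Theorem~\ref{thm_main}). These are the semigroups built
from finitely many completely simple and completely zero-simple principal
factors, each with finite sandwich matrix; they include all finitely
generated Clifford semigroups. To certain sequences of idempotents, which
we call \textit{taut zigzags}, we attach quotients of subgroups of the
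maximal subgroups. The loop problem is context-free if and only if these
groups are virtually free, and only finitely many of them need be
examined. They cannot be replaced by the maximal subgroups, since the
analogue of Brough's theorem for the loop problem is false
(Theorem~\ref{thm_clifford}). For families of languages closed under
intersection, on the other hand, the maximal subgroups do suffice
(Theorem~\ref{thm_intersection}). We do not settle the question for
arbitrary semigroups.

Six sections follow. Section~\ref{sec_prelim} fixes notation, and
Section~\ref{sec_rees} treats Rees matrix semigroups.
Section~\ref{sec_chains} studies certain systems of equations in groups,
and Section~\ref{sec_up} expresses the loop problem of a regular semigroup
by finitely many such systems. Section~\ref{sec_down} proves the main
theorem. Section~\ref{sec_apps} contains applications and examples.

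\section{Preliminaries}\label{sec_prelim}

This section collects the definitions and known results that we need. We
refer to \cite{Howie95} for semigroups and Green's relations, and to
\cite{Berstel79} for languages and transducers. Maps are written on the
right, and relations are composed from left to right.

We write $K \preceq L$ if the language $K$ is the image of $L$ under a
rational transduction, and call $K$ and $L$ \textit{rationally equivalent}
if $K \preceq L \preceq K$. The relation $\preceq$ is transitive, and a
finite union of rational transductions of $L$ is another. The context-free
languages are closed under rational transduction, finite union, Kleene
closure and substitution of context-free languages for letters. The symbol
$\#$ is always a new letter.

Let $S$ be a semigroup with finite generating set $X$, and let $S^1$ be
$S$ with a new identity $1$ adjoined. Put $\hat X = X \cup \ol X$, where
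$\ol X$ is a disjoint copy of $X$, and
$\ol{x_1 \cdots x_n} = \ol{x_n} \cdots \ol{x_1}$. The \textit{loop
automaton} $\hat\Gamma(S)$ has vertex set $S^1$ and, for $p \in S^1$ and
$x \in X$, a \textit{positive} edge from $p$ to $px$ labelled $x$ and an
\textit{inverse} edge from $px$ to $p$ labelled $\ol x$. The \textit{loop
problem} $L(S)$ consists of the labels of the paths from $1$ to $1$. For
each $a \in S^1$ we fix a word $[a] \in X^*$ representing $a$. Then
\begin{equation}\label{eq_path}
[a]\,\ol{[b]} \text{ labels a path from $p$ to $q$}
\quad\Longleftrightarrow\quad pa = qb.
\end{equation}
Up to rational equivalence, $L(S)$ does not depend on $X$, is unchanged if
for a monoid $S$ we use its own identity instead of adjoining one, and
agrees with the word problem $\WP(S)$ when $S$ is a group
\cite[Sections~4 and~5]{KambitesLoop}.

Let $I$ and $J$ be non-empty sets and $P$ a $J \times I$ matrix over
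$S \cup \{0\}$, where $0$ is a new symbol. The \textit{Rees matrix
semigroup} $M^0(S;I,J;P)$ is $(I \times S \times J) \cup \{0\}$, with
$(i,s,j)(k,t,l) = (i, sP_{jk}t, l)$ if $P_{jk} \neq 0$ and all other
products $0$. When no entry of $P$ is $0$ we may omit the zero, obtaining
$M(S;I,J;P)$.

A subgroup of a group is \textit{separable} if it is an intersection of
subgroups of finite index. We use the following facts.
\begin{itemize}
\item A finitely generated group has context-free word problem if and only
if it is virtually free \cite{Dunwoody85,Muller83}.
\item In a finitely generated virtually free group, the intersection of
two finitely generated subgroups is finitely generated, and every finitely
generated subgroup is separable. For free groups these are theorems of
Howson \cite{Howson54} and Hall \cite{Hall49}, and both properties pass to
finite extensions.
\end{itemize}

\section{Between Semigroups and Rees Matrix Semigroups}\label{sec_rees}

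It is remarked in \cite[Section~5]{KambitesRees} that some restriction is
needed if $L(S)$ is to be recovered from a Rees matrix semigroup over $S$.
We show here that finite generation is restriction enough. This is the
first inequality of the next theorem. The second is a form of
\cite[Theorem~4.2]{KambitesRees}, and its proof is adapted from that paper.

\begin{theorem}\label{thm_rees}
Let $M = M(S;I,J;P)$ or $M = M^0(S;I,J;P)$ be finitely generated. Then $S$
is finitely generated and
$$L(S) \ \preceq \ L(M) \ \preceq \ (L(S)\#)^*.$$
\end{theorem}
\begin{proof}
Let $Y$ be a finite generating set for $M$, and write $y = (i_y,s_y,j_y)$
for each non-zero $y \in Y$. Every triple is a product of non-zero
generators. Hence $I$ and $J$ are finite, and $S$ is generated by the
finite set $X$ consisting of the $s_y$ and the non-zero entries of $P$.

Let $B = M^0(S^1;I,J;P)$, which contains $M$. The monoid $M^1$ acts on the
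left of $B$ by multiplication, and $S$ acts on the right by
$(i,s,j) \cdot t = (i,st,j)$ and $0 \cdot t = 0$. These actions commute.
Let $\Delta$ be the graph on $B$ with an edge labelled $x$ from $b$ to
$b \cdot x$ for all $b \in B$ and $x \in X$, together with the inverse
edges. Fix an element $c_0 = (i_0,1,j_0)$. Its connected component is
$\{i_0\} \times S^1 \times \{j_0\}$ and is a copy of $\hat\Gamma(S)$, so
the labels of loops at $c_0$ form $L(S)$.

Define a transducer with state set $Y \cup \{c_0\}$ and with $c_0$ as
initial and terminal state. For $c \in Y \cup \{c_0\}$, $d \in Y$ and
$x \in X$, we have $c \cdot x \in M$, and we include
\begin{itemize}
\item an edge from $c$ to $d$ labelled $([c \cdot x]\,\ol{[d]},\, x)$, and
\item an edge from $d$ to $c$ labelled $([d]\,\ol{[c \cdot x]},\, \ol x)$.
\end{itemize}
Suppose an edge from $c$ to $c'$ has label $(w,a)$. By \eqref{eq_path},
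and since the actions commute, $w$ labels a path from $u$ to $v$ in
$\hat\Gamma(M)$ if and only if $a$ labels an edge from $uc$ to $vc'$ in
$\Delta$. Thus any output produced from a word of $L(M)$ labels a loop at
$c_0$. Conversely, take a loop at $c_0$. Write $c_0$ as $1c_0$, and write
each other vertex of the loop, which lies in $M$, as $vd$ with $v \in M^1$
and $d \in Y$. No positive edge of $\Delta$ ends at $c_0$, so every edge
of the loop corresponds to an edge of the transducer. The resulting input
labels a loop at $1$ in $\hat\Gamma(M)$. This proves $L(S) \preceq L(M)$.

For the second inequality, call the vertices $1$ and (if present) $0$ of
$\hat\Gamma(M)$ \textit{exceptional}. For exceptional $a$ and $b$, let
$K_{ab}$ be the set of labels of non-empty paths from $a$ to $b$ with no
exceptional interior vertex. We claim that $K_{ab} \preceq L(S)$; we may
ignore the finitely many words of length one. Take a transducer with
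states $I \times J$, a further initial state $\iota$, a further terminal
state $\omega$, and the following edges, in which an input label may be a
regular language.
\begin{itemize}
\item For $y \neq 0$ and $P_{ji_y} \neq 0$, with $w = [P_{ji_y}s_y]$, an
edge from $(i,j)$ to $(i,j_y)$ labelled $(w,y)$, and for each $x \in X$ an
edge back labelled $(\ol w\,\ol x x, \ol y)$.
\item For $y \neq 0$, an edge from $\iota$ to $(i_y,j_y)$ labelled
$([s_y],y)$ if $a = 1$, and an edge from $(i_y,j_y)$ to $\omega$ labelled
$(\ol{[s_y]},\ol y)$ if $b = 1$.
\item For $y = 0$ or $P_{ji_y} = 0$, an edge from $\iota$ to $(i,j)$
labelled $(X^+,\ol y)$ if $a = 0$, and an edge from $(i,j)$ to $\omega$
labelled $(\ol X^+,y)$ if $b = 0$.
\end{itemize}
A path labelled $\ol x x$ in $\hat\Gamma(S)$ is always a loop, and a vertex
carries such a loop for some $x$ exactly if it is not $1$. Let the state
$(i,j)$ together with the vertex $s \in S$ stand for $(i,s,j)$. Then the
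three kinds of edge reproduce, respectively, exactly the edges of
$\hat\Gamma(M)$ between two triples, between a triple and $1$, and between
a triple and $0$. The claim follows.

Finally, $L(M)$ is the image of $(L(S)\#)^*$ under the transducer which,
reading $w_1\# \cdots w_k\#$, guesses exceptional vertices
$1 = a_0, a_1, \dots, a_k = 1$ and applies to $w_r$ the transduction for
$K_{a_{r-1}a_r}$.
\end{proof}

\begin{corollary}\label{cor_rees}
Let $\FamilyF$ be a family of languages closed under rational transduction
and Kleene closure, and let $M$ be a finitely generated Rees matrix
semigroup, with or without zero, over a semigroup $S$. Then
$L(M) \in \FamilyF$ if and only if $L(S) \in \FamilyF$.
\end{corollary}

Neither inequality in Theorem~\ref{thm_rees} can be improved.

\begin{proposition}\label{prop_sharp}
Over every finitely generated monoid $S$ there are finitely generated Rees
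matrix semigroups with loop problems rationally equivalent to $L(S)$ and
to $(L(S)\#)^*$.
\end{proposition}
\begin{proof}
Let $e$ be the identity of $S$. The $1 \times 1$ matrix $(e)$ gives $S$
itself. Now let $M = M^0(S;\{1,2\},\{1\};P)$ with $P_{11} = e$ and
$P_{12} = 0$. Identify each semigroup generator $x \in X$ of $S$ with
$(1,x,1)$; then $X$ and $b = (2,e,1)$ generate $M$. The edges with labels
in $\hat X$ which meet $\{2\} \times S \times \{1\}$ form a copy of the
loop automaton of $S$ as a monoid, based at $b$. The only edge labelled
$b$ which enters this set runs from $1$ to $b$. Hence
$L(M) \cap (b\hat X^*\ol b)^* = (bL\ol b)^*$, where $L$ is the loop
problem of $S$ as a monoid, and so $(L(S)\#)^* \preceq L(M)$.
\end{proof}

\section{Chains of Groups}\label{sec_chains}

This section concerns the equations which govern a path through several
$\mathcal R$-classes. Similar systems arise in the work of Dandan, Dolinka
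and Gould \cite{DDG} and Dolinka \cite{Dolinka} on deciding the word
problem of free idempotent generated semigroups; the latter also makes use
of the Howson property.

A \textit{chain} $\Ch$ of length $n \geq 0$ consists of finitely generated
groups $B_0, \dots, B_n$ and finitely generated subgroups
$D_i \leq B_{i-1} \times B_i$ for $1 \leq i \leq n$. Its \textit{segments}
are the chains obtained by keeping only $B_i, \dots, B_j$, for $i \leq j$,
and the subgroups between them. The composite relation
$D = D_1 \cdots D_n$, which is the diagonal if $n = 0$, is a subgroup of
$B_0 \times B_n$. Let $A(\Ch)$ be its projection to $B_0$, and put
$$N(\Ch) = \{ a \in B_0 \mid (a,1) \in D \}, \qquad
  Q(\Ch) = A(\Ch)/N(\Ch).$$
We call $Q(\Ch)$ the \textit{group of} $\Ch$. The groups of the segments
of length $0$ are the $B_i$.

Let $W(\Ch)$ be the set of $(g_0,\dots,g_n) \in B_0 \times \dots \times B_n$
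for which there are $(a_i,b_i) \in D_i$ with
\begin{equation}\label{eq_system}
b_i g_i = a_{i+1} \quad (0 \leq i \leq n), \qquad
\text{where } b_0 = 1 \text{ and } a_{n+1} = 1.
\end{equation}
Fix finite monoid generating sets $X_i$ for the $B_i$. The
\textit{language} of a subset of $B_0 \times \dots \times B_n$ consists of
all words $w_0 \# \cdots \# w_n$, with $w_i \in X_i^*$, which represent
its elements. Up to rational equivalence it does not depend on the $X_i$.

\begin{proposition}\label{prop_product}
The language of $W(\Ch)$ is a rational transduction of the word problem of
$\Pi = B_0 \times \dots \times B_n \times D_1 \times \dots \times D_n$.
\end{proposition}
\begin{proof}
Define morphisms $\lambda_i, \mu_i : D_i \to \Pi$ as follows. For
$d = (a,b)$, the element $d\lambda_i$ has coordinates $d$ in $D_i$ and $a$
in $B_{i-1}$, the element $d\mu_i$ has coordinates $d$ in $D_i$ and $b$ in
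$B_i$, and all other coordinates are trivial. Comparing coordinates shows
that $(g_0,\dots,g_n) \in W(\Ch)$ if and only if
$$g_0\,(d_1\lambda_1)^{-1}(d_1'\mu_1)\,g_1 \cdots
  (d_n\lambda_n)^{-1}(d_n'\mu_n)\,g_n = 1$$
for some $d_i, d_i' \in D_i$. Each set $(D_i\lambda_i)(D_i\mu_i)$ is the
image of a regular language $R_i$. The required transducer converts
$w_0r_1w_1 \cdots r_nw_n$, with $r_i \in R_i$ and $w_i \in X_i^*$, into
$w_0 \# \cdots \# w_n$.
\end{proof}

To obtain context-free languages we need a finer argument. It rests on the
following lemma, whose proof uses the idea behind Benois's theorem on
rational subsets of free groups \cite{Benois69}.

\begin{lemma}\label{lemma_pullback}
For $0 \leq i \leq n$, let $B_i$ be a finitely generated virtually free
group, $\theta_i : Y_i^* \to B_i$ a morphism and $R_i \subseteq Y_i^*$ a
regular language. Let
$W \subseteq R_0\theta_0 \times \dots \times R_n\theta_n$. If
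$$K = \{ y_0 \# \cdots \# y_n \mid y_i \in R_i,\
  (y_0\theta_0,\dots,y_n\theta_n) \in W \}$$
is context-free, then so is the language of $W$.
\end{lemma}
\begin{proof}
Consider one coordinate, and omit its subscript. Let $Z$ be a finite basis
for a free subgroup of finite index in $B$, and $T$ a right transversal
containing $1$. For each $t \in T$ and each letter $a$ of $X$ or $Y$,
choose $u \in \hat Z^*$ and $t' \in T$ with $ta = ut'$ in $B$. Applying
these rules from left to right, a finite transducer turns any word $w$
over $X$ or $Y$ into a word $\tilde w \in \hat Z^*T$ representing the same
element. The language $\tilde R = \{\tilde y \mid y \in R\}$ is regular.

Call a word over $\hat Z$ \textit{null} if it represents $1$. If
$g = z_1 \cdots z_m t$ with $z_1 \cdots z_m$ freely reduced, then the
words of $\hat Z^*T$ representing $g$ are those of the form
\begin{equation}\label{eq_null}
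d_0 z_1 d_1 \cdots z_m d_m t \qquad \text{with every $d_j$ null.}
\end{equation}
Fix a finite automaton for $\tilde R$, and choose $k$ so that any two
states joined by a null word are joined by one of length at most $k$. Then
each $g \in R\theta$ has a representative \eqref{eq_null} in $\tilde R$ in
which every $d_j$ has length at most $k$.

Do this for each coordinate, using disjoint alphabets and a common $k$,
and apply the following operations to $K$ in turn, in all possible ways.
\begin{itemize}
\item[(1)] Replace each block $y_i$ by $\tilde y_i$.
\item[(2)] Delete any set of disjoint null factors of length at most $k$.
\item[(3)] Insert a null word over $\hat Z_i$ before each letter of the
$i$th block.
\item[(4)] Replace the $i$th block by a word $w_i \in X_i^*$ such that
$\tilde w_i$ is that block.
\end{itemize}
Operation (3) is a context-free substitution and the others are rational
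transductions, so the result is context-free. No operation changes the
tuple represented, so the result lies in the language of $W$. Conversely,
let $w_0 \# \cdots \# w_n$ belong to that language. Choose $y_i \in R_i$
representing the same element as $w_i$, such that $\tilde y_i$ has the
form \eqref{eq_null} with all $d_j$ of length at most $k$. Then
$y_0 \# \cdots \# y_n \in K$, and (2) and (3) can turn each $\tilde y_i$
into $\tilde w_i$.
\end{proof}

\begin{proposition}\label{prop_chain}
Let $\Ch$ be a chain whose proper segments all have virtually free groups.
Then $Q(\Ch)$ is finitely generated. If $Q(\Ch)$ too is virtually free,
then $N(\Ch)$ is separable in $B_0$ and the language of $W(\Ch)$ is
context-free.
\end{proposition}
\begin{proof}
We use induction on the length $n$. If $n = 0$ then $Q(\Ch) = B_0$ and
$N(\Ch) = W(\Ch) = \{1\}$, so the facts in Section~\ref{sec_prelim} apply.
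Let $n \geq 1$, so that every $B_i$ is virtually free. We construct a
shorter chain with the same group.

Let $U_i \leq B_{i-1}$ and $V_i \leq B_i$ be the projections of $D_i$,
which are finitely generated, and let $V_0 \leq B_0$ and $U_{n+1} \leq B_n$
be trivial. By Goursat's lemma there are groups $B_i'$ and surjective
morphisms $\alpha_i : U_i \to B_i'$ and $\beta_i : V_i \to B_i'$ with
$$D_i = \{ (a,b) \in U_i \times V_i \mid a\alpha_i = b\beta_i \}
      = \alpha_i\beta_i^{-1}.$$
By Howson's theorem $C_i = V_i \cap U_{i+1}$ is finitely generated. Hence
the groups $B_1', \dots, B_n'$ and the subgroups
$$D_i' = \{ (c\beta_i, c\alpha_{i+1}) \mid c \in C_i \}
       = \beta_i^{-1}\alpha_{i+1} \qquad (1 \leq i < n)$$
form a chain $\Ch'$ of length $n-1$. For $1 \leq i \leq j \leq n$ we have
$$D_i \cdots D_j = \alpha_i\, D_i' \cdots D_{j-1}'\, \beta_j^{-1}.$$
As $\beta_j$ is surjective, the subgroups $A$ and $N$ of the segment from
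$B_{i-1}$ to $B_j$ are the preimages under $\alpha_i$ of those of the
segment from $B_i'$ to $B_j'$. As $\alpha_i$ is surjective, the two
segments have isomorphic groups. Thus the inductive hypothesis applies to
$\Ch'$, and $Q(\Ch) \cong Q(\Ch')$ is finitely generated.

Suppose that this group is virtually free. By induction,
$N(\Ch) = N(\Ch')\alpha_1^{-1}$ is an intersection of subgroups of finite
index in $U_1$. Each of them is finitely generated, and so separable in
$B_0$. Hence $N(\Ch)$ is separable in $B_0$.

It remains to consider $W(\Ch)$, which by \eqref{eq_system} lies in
$V_0U_1 \times \dots \times V_nU_{n+1}$. Let $g_i = v_iu_{i+1}$ with
$v_i \in V_i$ and $u_{i+1} \in U_{i+1}$. The solutions of
$b_ig_i = a_{i+1}$ with $b_i \in V_i$ and $a_{i+1} \in U_{i+1}$ are
$$b_i = c_iv_i^{-1}, \quad a_{i+1} = c_iu_{i+1} \qquad (c_i \in C_i),$$
where necessarily $c_0 = 1$ and $c_n = 1$. The condition
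$(a_i,b_i) \in D_i$ then reads
$$(c_{i-1}\alpha_i)\,(u_i\alpha_i)(v_i\beta_i) = c_i\beta_i .$$
These are the equations \eqref{eq_system} for $\Ch'$. So
$(g_0,\dots,g_n) \in W(\Ch)$ if and only if
$$\big( (u_1\alpha_1)(v_1\beta_1), \dots, (u_n\alpha_n)(v_n\beta_n) \big)
  \in W(\Ch').$$
Now regard $u_i$ and $v_i$, for $1 \leq i \leq n$, as words over disjoint
finite monoid generating sets of $U_i$ and $V_i$. Let $K$ be the set of
words $u_1 \# v_1u_2 \# \cdots \# v_{n-1}u_n \# v_n$ which represent
elements of $W(\Ch)$. We have shown that $K$ is the preimage of the
language of $W(\Ch')$ under a rational transduction, which moves the
markers and applies $\alpha_i$ and $\beta_i$ letter by letter. By
induction $K$ is context-free, and Lemma~\ref{lemma_pullback} completes
the proof.
\end{proof}

\section{From Subgroups to Regular Semigroups}\label{sec_up}

Throughout this section and the next, $S$ is a regular semigroup with
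finitely many idempotents and with finite generating set $X$. Thus $S^1$
has finitely many $\mathcal R$-classes and $\mathcal L$-classes. A loop in
$\hat\Gamma(S)$ may change $\mathcal R$-class arbitrarily often. We shall
show that it can be replaced by a loop with the same label which does so
boundedly often, so that $L(S)$ is described by finitely many chains.

Write $G_e$ for the maximal subgroup of $S^1$ with identity $e$. By
Green's lemma, if $t \gR e$ then $g \mapsto gt$ is a bijection from $G_e$
to the $\mathcal H$-class of $t$, and dually. Fix a set $T_e$, containing
$e$, of representatives for the $\mathcal H$-classes in the
$\mathcal R$-class of $e$. Each element of that $\mathcal R$-class is then
uniquely of the form $gt$ with $g \in G_e$ and $t \in T_e$.

The \textit{rank} $|p|$ of $p \in S^1$ is the number of
$\mathcal J$-classes in $S^1pS^1$. We shall use the standard fact that
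\begin{equation}\label{eq_stable}
p \in qS^1 \text{ implies } |p| \leq |q|,
\text{ with equality if and only if } p \gR q,
\end{equation}
and its dual. To see it, let $p = qc$ and $q = apb$. Then
$q = a^rq(cb)^r$ for all $r$. As there are finitely many
$\mathcal R$-classes, $q(cb)^r = q(cb)^{r+1}y$ for some $r$ and $y$, and
multiplying by $a^r$ gives $q = pby$.

A sequence $(m_0,\dots,m_n)$ in $S^1$ is \textit{linked} if, of any two
adjacent terms, one lies in the principal right ideal generated by the
other. It has \textit{length} $n$ and \textit{weight} $\sum |m_i|$, and
runs \textit{from} $m_0$ \textit{to} $m_n$. A \textit{zigzag} is a linked
sequence $z = (e_0,\dots,e_n)$ of idempotents. It is \textit{reduced} if
no two adjacent terms are $\mathcal R$-related. A \textit{thread} of $z$
is a sequence $(p_0,\dots,p_n)$ such that $p_i \in S^1e_i$ for all $i$ and
$$p_j = p_ie_j \quad \text{whenever } j = i \pm 1 \text{ and } e_ie_j = e_j.$$
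If adjacent terms are $\mathcal R$-related, the two equations imposed on
that pair are equivalent, so one need only ever check one equation for
each pair. Every thread is linked, and $z$ is a thread of itself. By the
dual of \eqref{eq_stable}, either $p_i \gL e_i$ for every $i$ and the
thread has the same weight as $z$, or it has smaller weight. In the second
case we call it \textit{slack}. The zigzag $z$ is \textit{taut} if it has
no slack thread from $e_0$ to $e_n$.

A \textit{support} of a linked sequence $(m_i)$ is a zigzag $(e_i)$ with
$e_i \gR m_i$ for all $i$. Supports exist because $S$ is regular.

\begin{lemma}\label{lemma_support}
Let $m$ be a linked sequence with support $z$, and let $q$ be a thread of
$z$. Then $qm = (q_im_i)$ has the same weight as $q$. If $m_j = m_is$ with
$j = i \pm 1$ and $s \in S^1$, then $q_jm_j = q_im_is$. If $z$ is not taut,
then $q$ can be chosen so that $qm$ has the same ends as $m$ and smaller
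weight.
\end{lemma}
\begin{proof}
Since $\mathcal R$ is a left congruence, $q_im_i \gR q_ie_i = q_i$. If
$m_j = m_is$ then $e_ie_j = e_j$, and so
$q_jm_j = q_ie_jm_j = q_im_j = q_im_is$. For the last claim take $q$ to be
a slack thread from $e_0$ to $e_n$.
\end{proof}

\begin{lemma}\label{lemma_bound}
Every segment $(e_i,\dots,e_j)$ of a taut zigzag is taut. A reduced taut
zigzag which meets at most $k$ different $\mathcal R$-classes has fewer
than $2^k$ terms. In particular, there are finitely many reduced taut
zigzags.
\end{lemma}
\begin{proof}
A slack thread of the segment from $e_i$ to $e_j$ extends, by the
remaining terms of the zigzag, to a slack thread from $e_0$ to $e_n$. This
proves the first claim.

Let $z$ be reduced and taut, and let $e_i$ be a term of least rank.
Suppose that $e_j \gR e_i$ for some $j \neq i$; by symmetry let $j > i$.
Then $(e_ie_i, e_ie_{i+1}, \dots, e_ie_j)$ is a thread of the segment
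$(e_i,\dots,e_j)$ from $e_i$ to $e_j$. It is not slack, so
$|e_{i+1}| = |e_ie_{i+1}| \leq |e_i|$. Equality holds by the choice of
$i$, and \eqref{eq_stable} gives $e_i \gR e_{i+1}$, a contradiction. So
the $\mathcal R$-class of $e_i$ occurs only once. By induction on $k$, the
parts of $z$ on either side of $e_i$ have at most $2^{k-1}-1$ terms each.
\end{proof}

For a zigzag $(e,f)$, let $D(e,f)$ be the set of its threads which lie in
$G_e \times G_f$. Thus $D(f,e)$ is the inverse relation of $D(e,f)$, and
$D(e,e)$ is the diagonal. Finite generation in part (i) below is a known
result; see \cite{Ruskuc99}.

\begin{lemma}\label{lemma_local}
Let $(e,f)$ be a zigzag.
\begin{itemize}
\item[(i)] The group $G_e$ is finitely generated, and
$\WP(G_e) \preceq L(S)$.
\item[(ii)] If $ef = f$, then $D(e,f)$ is the graph of a morphism
$g \mapsto gf$ from a subgroup of finite index in $G_e$ to $G_f$.
\item[(iii)] Let $t \in T_e$, $t' \in T_f$ and $a \in \hat X$. The set of
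$(g,h) \in G_e \times G_f$ such that $a$ labels an edge from $gt$ to $ht'$
is either empty or a coset $D(e,f)(c,d)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $g = x_1 \cdots x_r \in G_e$ with $x_j \in X$. Each
$ex_1 \cdots x_j$ is $\mathcal R$-related to $e$; write it as $g_jt_j$.
Then $t_{j-1}x_j = (g_{j-1}^{-1}g_j)t_j$, so $g_{j-1}^{-1}g_j$ is
determined by $(t_{j-1},x_j) \in T_e \times X$. As $g_0 = e$ and $g_r = g$,
the finitely many elements arising in this way generate $G_e$. Moreover, a
product $y_1 \cdots y_r$ in $G_e$ equals $e$ exactly if
$[e][y_1] \cdots [y_r]\ol{[e]} \in L(S)$.

(ii) Left multiplication by $G_e$ permutes the finitely many
$\mathcal R$-classes in $eS^1$. For $g \in G_e$ we have $gf \gL f$, since
$g^{-1}gf = f$. So $gf \in G_f$ exactly if $g$ stabilizes the
$\mathcal R$-class of $f$. For $g$ and $h$ in this stabilizer,
$(gf)(hf) = ghf$.

(iii) By symmetry we may assume that $a \in X$. Suppose that $cta = dt'$
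for some $(c,d) \in G_e \times G_f$. Then $ef = f$ and $gta = gc^{-1}dt'$.
Since $t' \gR f$, this equals $ht'$ exactly if $gc^{-1}d = h$, that is, if
$gc^{-1}f = hd^{-1}$. The last equation says that
$(gc^{-1},hd^{-1}) \in D(e,f)$.
\end{proof}

By (i) and (ii), each zigzag $z = (e_0,\dots,e_n)$ determines a chain,
with $B_i = G_{e_i}$ and $D_i = D(e_{i-1},e_i)$. We write $A(z)$, $N(z)$,
$Q(z)$ and $W(z)$ for the objects attached to it. Explicitly, call a
thread a \textit{group thread} if $p_i \in G_{e_i}$ for all $i$. Then
$$Q(z) \ = \ \frac{A(z)}{N(z)} \ = \
  \frac{\{\text{initial terms of group threads of } z\}}
       {\{\text{initial terms of group threads of } z
          \text{ ending at } e_n\}}.$$
For example, the zigzag $(e)$ is reduced and taut, and has group $G_e$.
If $p$ is a group thread with $p_k = e_k$ for some $k$, then
$(p_0,\dots,p_k,e_{k+1},\dots,e_n)$ is a group thread, so that
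$p_0 \in N(z)$. In particular, $Q(z)$ is trivial if $1$ occurs in $z$.

\begin{proposition}\label{prop_union}
The language $L(S)$ is a finite union of languages $L_z$, where $z$ runs
over the reduced taut zigzags from $1$ to $1$ and $L_z$ is a rational
transduction of the language of $W(z)$.
\end{proposition}
\begin{proof}
For such a zigzag $z = (e_0,\dots,e_n)$, let $L_z$ be the set of labels of
loops at $1$ whose successive $\mathcal R$-classes, ignoring consecutive
repetitions, are those of $e_0,\dots,e_n$. Given $w \in L(S)$, choose a
loop at $1$ labelled $w$ whose sequence of vertices $m$ has least weight.
Choose a support of $m$ which uses one idempotent from each
$\mathcal R$-class. Each edge of the loop is an equation $m_j = m_ix$, so
by Lemma~\ref{lemma_support} and minimality the support is taut. Deleting
consecutive repetitions leaves a reduced zigzag $z$. It is still taut,
since a slack thread of $z$ gives one of the support on repeating terms.
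Thus $w \in L_z$. The union is finite by Lemma~\ref{lemma_bound}.

Now fix $z$. Define a transducer with states $(i,t)$ for $t \in T_{e_i}$,
initial state $(0,1)$ and terminal state $(n,1)$. For $j \in \{i,i+1\}$,
$t \in T_{e_i}$, $t' \in T_{e_j}$ and $a \in \hat X$, consider the set in
Lemma~\ref{lemma_local}(iii). If it is non-empty, write it as
$D(e_i,e_j)(c,d)$ and include an edge from $(i,t)$ to $(j,t')$ labelled
$$(c^{-1}d,\, a) \ \text{ if } j = i, \qquad
  (c^{-1} \# d,\, a) \ \text{ if } j = i+1,$$
where group elements stand for words representing them. In the first case,
$a$ labels an edge from $gt$ to $ht'$ exactly if $h = gc^{-1}d$. In the
second, it does so exactly if $h$ can be reached from $g$ by multiplying
by $c^{-1}$, applying the relation $D_{i+1}$, and multiplying by $d$. So a
successful path in the transducer lifts to a loop at $1$ in
$\hat\Gamma(S)$ if and only if the equations \eqref{eq_system} are soluble
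for the tuple represented by its input. Every loop counted in $L_z$ is
such a lift. Hence the transducer maps the language of $W(z)$ onto $L_z$.
\end{proof}

This already extends \cite[Theorem~6.1]{KambitesRees} to the present class
of semigroups for families closed under intersection.

\begin{theorem}\label{thm_intersection}
Let $\FamilyF$ be a family of languages closed under rational transduction
and intersection. A finitely generated regular semigroup $S$ with finitely
many idempotents has loop problem in $\FamilyF$ if and only if all its
maximal subgroups have word problem in $\FamilyF$.
\end{theorem}
\begin{proof}
One implication is Lemma~\ref{lemma_local}(i). For the other, each
$D(e,f)$ embeds in a maximal subgroup, by Lemma~\ref{lemma_local}(ii). So
the groups $\Pi$ of Proposition~\ref{prop_product}, for the finitely many
reduced taut zigzags, all embed in one finite direct product $G$ of copies
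of maximal subgroups. The word problem of each $\Pi$ is an inverse morphic
image of $\WP(G)$, so Proposition~\ref{prop_union} gives
$L(S) \preceq \WP(G)$. Finally, $\WP(G)$ is an intersection of inverse
morphic images of the word problems of the factors.
\end{proof}

\section{From Regular Semigroups to Groups}\label{sec_down}

We now prove the main theorem, for which we must recover $\WP(Q(z))$ from
$L(S)$. The difficulty is that a word does not determine the
$\mathcal R$-classes visited by the loops it labels, so we cannot simply
restrict attention to loops which follow $z$. We shall use separability to
exclude the unwanted loops, up to a finite ambiguity which the next lemma
removes. For results of this kind on finite subsets of groups, see Herbst
\cite{Herbst91} and Levine \cite{Levine}.

\begin{lemma}\label{lemma_finite}
Let $\theta : Y^* \to G$ be a morphism to a group, and $K \subseteq Y^*$ a
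context-free language with $K\theta$ finite. Then
$\{w \in K \mid w\theta = 1\}$ is context-free.
\end{lemma}
\begin{proof}
We may assume that $1 \in K\theta$. Take a grammar for $K$ without useless
symbols. For each non-terminal $V$ there are $u,v \in Y^*$ such that the
start symbol derives $uVv$. The images of the words derivable from $V$ lie
in the finite set $(u\theta)^{-1}(K\theta)(v\theta)^{-1}$. Replace $V$ by
symbols $(V,g)$, one for each of these images $g$. Replace each production
by all those annotated versions in which the value on the left is the
product of the values on the right, a terminal $y$ having value $y\theta$.
Annotate the start symbol with $1$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $S$ be a finitely generated regular semigroup with finitely many
idempotents. Then the following are equivalent:
\begin{itemize}
\item[(i)] $S$ has context-free loop problem;
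\item[(ii)] $Q(z)$ is virtually free for every taut zigzag $z$;
\item[(iii)] $Q(z)$ is virtually free for each of the finitely many
reduced taut zigzags $z$.
\end{itemize}
\end{theorem}
\begin{proof}
Plainly (ii) implies (iii). Segments of reduced taut zigzags are reduced
and taut, so (iii) implies (i) by Propositions~\ref{prop_chain}
and~\ref{prop_union}.

Assume (i). We prove (ii) by induction on the weight of the taut zigzag
$z = (e_0,\dots,e_n)$. Its proper segments are taut and have smaller
weight, so $Q(z)$ is finitely generated by Proposition~\ref{prop_chain}.
Let
$$\Omega = \{ g \in G_{e_0} \mid z \text{ has a thread from $g$ to $e_n$} \},$$
and note that $N(z) \subseteq \Omega$.

We first detect $\Omega$ in the loop problem. Put $v_i = [e_i]$ if
$e_{i-1}e_i = e_i$, and $v_i = \ol{[e_{i-1}]}\,[e_i]$ otherwise. Let
$p \in S^1e_{i-1}$. Then $v_i$ labels a path from $p$ to $q$ exactly if
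$(p,q)$ is a thread of $(e_{i-1},e_i)$. This is clear in the first case.
In the second, the paths end at the elements $me_i$ with $me_{i-1} = p$.
As $e_ie_{i-1} = e_{i-1}$, these are the $q \in S^1e_i$ with
$qe_{i-1} = p$. Consequently, for any product $y_1 \cdots y_r$ in
$G_{e_0}$,
\begin{equation}\label{eq_omega}
y_1 \cdots y_r \in \Omega \quad\Longleftrightarrow\quad
[e_0][y_1] \cdots [y_r]\, v_1 \cdots v_n\, \ol{[e_n]} \in L(S).
\end{equation}

For each $g \in \Omega$ choose a thread of $z$ from $g$ to $e_n$ of least
weight. Put two elements of $\Omega$ in the same class if their chosen
threads are termwise $\mathcal H$-related. There are finitely many
classes. Let $C$ be one of them, let $g \in C$, and let $p$ be the chosen
thread of $g$. We claim that
\begin{itemize}
\item[(a)] if $p$ is not slack, then $C \subseteq gN(z)$;
\item[(b)] if $p$ is slack, then some subgroup of finite index in
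$G_{e_0}$ is disjoint from $C$.
\end{itemize}
In both cases, let $\tilde g$ be any element of $C$ and $\tilde p$ its
chosen thread.

In case (a) we have $p_i \gL e_i$, so $\tilde p_i = p_ir_i$ with
$r_i \in G_{e_i}$, and $r_n = e_n$. If $j = i \pm 1$ and $e_ie_j = e_j$,
then
$$p_ir_ie_j = \tilde p_j = p_jr_j = p_ie_jr_j .$$
Multiplying on the left by an element $s$ with $sp_i = e_i$ gives
$r_ie_j = r_j$. Thus $r$ is a group thread of $z$ ending at $e_n$, and
$\tilde g = gr_0 \in gN(z)$.

In case (b), take a support $z' = (e_0',\dots,e_n')$ of $p$ with
$e_0' = e_0$ and $e_n' = e_n$. By Lemma~\ref{lemma_support}, $qp$ is a
thread of $z$ for every thread $q$ of $z'$, and the minimality of $p$
forces $z'$ to be taut. The weight of $z'$ is that of $p$, and so is less
than that of $z$. By induction all segments of $z'$ have virtually free
groups, and by Proposition~\ref{prop_chain} the subgroup $N(z')$ is
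separable in $G_{e_0}$.

Write $\tilde p_i = q_ip_i$ with $q_i \in G_{e_i'}$; then $q_n = e_n$. If
$j = i \pm 1$ and $e_ie_j = e_j$, then $p_j = p_ie_j$, so that
$e_i'e_j' = e_j'$ and
$$q_jp_j = \tilde p_j = \tilde p_ie_j = q_ip_j .$$
As $p_j \gR e_j'$, this gives $q_j = q_ie_j'$. Thus $q$ is a group thread
of $z'$ ending at $e_n$, and $\tilde g = q_0g$. Hence $C \subseteq N(z')g$.

Moreover $g \notin N(z')$. For otherwise $z'$ has a group thread $q$ from
$g^{-1}$ to $e_n$. Then $qp$ is a thread of $z$ from $e_0$ to $e_n$ with
the same weight as $z'$, contradicting the tautness of $z$. By
separability, some subgroup of finite index in $G_{e_0}$ contains $N(z')$
but not $g$. It is disjoint from $N(z')g$, which proves (b).

Let $U$ be the intersection of $G_{e_0}$ and the finitely many subgroups
supplied by (b). It has finite index in $G_{e_0}$, and by (a) the set
$\Omega \cap U$ lies in finitely many left cosets of $N(z)$. The image
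$Q'$ of $A(z) \cap U$ in $Q(z)$ has finite index, and so is finitely
generated. Choose a finite set $Y \subseteq A(z) \cap U$ whose image
generates $Q'$ as a monoid, and let $K$ be the set of words over $Y$ whose
product lies in $\Omega$. By \eqref{eq_omega}, $K$ is context-free. Its
image in $Q'$ is finite, and it contains $\WP(Q')$ because
$N(z) \subseteq \Omega$. By Lemma~\ref{lemma_finite}, $\WP(Q')$ is
context-free. Therefore $Q'$ is virtually free, and so is $Q(z)$.
\end{proof}

\section{Completely Zero-simple and Clifford Semigroups}\label{sec_apps}

We close by examining when the maximal subgroups determine the complexity
of the loop problem, and when they do not.

\begin{corollary}\label{cor_kernel}
Let $S$ be a finitely generated regular semigroup with finitely many
idempotents, in which each morphism $g \mapsto gf$ of
Lemma~\ref{lemma_local}(ii) has finite kernel or finite image. Then $S$
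has context-free loop problem if and only if its maximal subgroups are
virtually free.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_main}, it suffices to assume the maximal subgroups
virtually free and show that each $Q(z)$ is. Suppose one of the morphisms
along $z$ has finite image. Then for some $k$ the group threads with
$p_k = e_k$ have finite index in the group of all group threads. Their
initial terms lie in $N(z)$, so $Q(z)$ is finite. Otherwise all these
morphisms have finite kernel, so $N(z)$ is finite. Then $Q(z)$ is the
quotient of the virtually free group $A(z)$ by a finite normal subgroup,
and is virtually free.
\end{proof}

In a completely zero-simple semigroup these morphisms are bijective or
trivial, so we recover \cite[Corollary~6.2]{KambitesRees}. In an
$E$-unitary inverse semigroup they are injective, so the corollary applies
there too.

For completely zero-simple semigroups we can also dispense with the Kleene
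closure required in \cite[Theorem~6.1]{KambitesRees}, in contrast with the
situation of Proposition~\ref{prop_sharp}.

\begin{theorem}\label{thm_czeros}
Let $\FamilyF$ be a family of languages closed under rational transduction
and product. Let $S$ be a finitely generated completely zero-simple
semigroup and $G$ a non-zero maximal subgroup. Then $L(S) \in \FamilyF$ if
and only if $\WP(G) \in \FamilyF$.
\end{theorem}
\begin{proof}
We know that $\WP(G) \preceq L(S)$. Distinct non-zero $\mathcal R$-classes
of $S$ are incomparable, so of any two adjacent terms in a reduced zigzag
$z$, one is $0$ or $1$. Since $D(1,e) = \{(1,e)\}$ and
$D(e,0) = G_e \times \{0\}$, the set $W(z)$ is a direct product whose
$i$th factor is $\{e_i\}$ or $G_{e_i}$. Each $G_{e_i}$ is trivial or
isomorphic to $G$. So the language of $W(z)$ is a rational transduction of
$(\WP(G)\#)^r$ for all large $r$, and by Proposition~\ref{prop_union} so
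is $L(S)$.
\end{proof}

The languages accepted by blind counter automata are the rational
transductions of the word problems of the groups $\mathbb Z^n$. This
family is closed under rational transduction and intersection but not
under Kleene closure \cite{Greibach78}, so it falls outside the scope of
\cite[Theorem~6.1]{KambitesRees}. Elder, Kambites and Ostheimer \cite{EKO}
proved that it contains the word problem of a finitely generated group
exactly if the group is virtually abelian. Theorem~\ref{thm_intersection}
therefore yields the following.

\begin{corollary}
A finitely generated regular semigroup with finitely many idempotents has
loop problem accepted by a blind counter automaton if and only if its
maximal subgroups are virtually abelian.
\end{corollary}

In an inverse semigroup, tautness depends only on the semilattice of
idempotents: \textit{a zigzag is taut if and only if it has no thread of
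idempotents with the same ends, other than itself}. Indeed, if $(p_i)$ is
a thread then so is $(p_i^{-1}p_i)$, because
$(pf)^{-1}(pf) = p^{-1}pf$ for idempotent $f$; and $p_i \gL e_i$ exactly
if $p_i^{-1}p_i = e_i$. We use this to show that every finitely presented
group occurs as some $Q(z)$ with all maximal subgroups free, and that no
bound independent of $S$ can be placed on the lengths of the zigzags in
Theorem~\ref{thm_main}.

\begin{theorem}\label{thm_clifford}
Let $H$ be a finitely presented group and $m \geq 1$. There is a finitely
generated Clifford semigroup $S$, with free maximal subgroups, such that
\begin{itemize}
\item[(i)] $Q(z)$ is free for every zigzag $z$ of length less than $2m$;
\item[(ii)] $L(S)$ is context-free if and only if $H$ is virtually free;
\item[(iii)] if $m = 1$, then $S$ is a monoid with four idempotents and
$\WP(H) \preceq L(S)$.
\end{itemize}
\end{theorem}
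\begin{proof}
We begin with a standard way of writing $H$ as a pushout of free groups.
Let $H = \langle a_1,\dots,a_k \mid r_1,\dots,r_l \rangle$, and let $F$ be
free on the $a_i$ and on new letters $b_1,\dots,b_l$. Let $K$ be the
normal closure of the $b_j$, and $K'$ that of the $b_jr_j$. Then $F/K$ and
$F/K'$ are free of rank $k$, and $F/KK' \cong H$.

Let $E$ be the semilattice, under intersection, of those intervals of
integers in $[1,2m]$ which have at most $m+1$ elements, including the
empty one. Put $K_{[1,m]} = K$ and $K_{[m+1,2m]} = K'$. Put $K_e = \{1\}$
for the other intervals $e$ with at least $m$ elements, and $K_e = F$ for
the rest. Then $f \subseteq e$ implies $K_e \subseteq K_f$. So the
disjoint union $S$ of the free groups $F/K_e$, with multiplication
$(aK_e)(bK_f) = abK_{e \cap f}$, is a finitely generated Clifford
semigroup. We identify its idempotents with $E$.

In a zigzag $z = (e_0,\dots,e_n)$ in $E$, the relation $D_i$ joins
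$aK_{e_{i-1}}$ to $bK_{e_i}$ exactly if $a^{-1}b \in K_{e_{i-1}}K_{e_i}$.
Hence $Q(z) \cong F/K_{e_0} \cdots K_{e_n}$. This group is $H$ if $z$
contains both $[1,m]$ and $[m+1,2m]$ and no interval with fewer than $m$
elements; otherwise it is free. Zigzags containing the adjoined identity
have trivial group. The comparability graph of the intervals with at least
$m$ elements is the path
$$z_0 = \big( [1,m],\ [1,m+1],\ [2,m+1],\ [2,m+2],\ \dots,\
              [m,2m],\ [m+1,2m] \big)$$
of length $2m$. This proves (i).

For (ii), by Theorem~\ref{thm_main} it suffices to show that $z_0$ is
taut. A thread of idempotents consists of subsets of the terms of $z_0$,
adjacent ones agreeing on the intersection of the corresponding terms. The
terms containing any given integer form an initial or a final segment of
$z_0$. So a thread of idempotents with the same ends as $z_0$ is equal to
$z_0$.

Finally let $m = 1$, so that $E$ has four elements and $F$ is the group of
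units of $S$. Put $e = \{1\}$ and $f = \{2\}$. Let $w$ be a word in the
generators of $S$ which represents $g \in F$. By \eqref{eq_path}, the word
$w\,[e]\,\ol{[e]}\,[f]\,\ol{[f]}$ lies in $L(S)$ exactly if $pe = ge$ and
$pf = f$ for some $p \in S^1$. Such an element $p$ lies in $F$ or is the
adjoined identity, so we may take it in $F$. The condition is then that
$gK$ meets $K'$, that is, that $g$ is trivial in $H$. This proves (iii).
\end{proof}

There are finitely presented groups with undecidable word problem, and by
the Adian--Rabin theorem it is undecidable whether a finite presentation
defines a virtually free group; see \cite[Chapter~IV]{LyndonSchupp}. The
construction above is effective, so we obtain our last result.

\begin{corollary}
There is a Clifford monoid which is a union of four finitely generated
free groups and has undecidable loop problem. No algorithm decides, given
the ranks of the four groups and the morphisms between them, whether such
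a monoid has context-free loop problem.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Benois69}
M.~Benois, Parties rationnelles du groupe libre,
\textit{C. R. Acad. Sci. Paris S\'er. A} 269 (1969), 1188--1190.

\bibitem{Berstel79}
J.~Berstel, \textit{Transductions and Context-Free Languages},
Teubner, 1979.

\bibitem{Brough}
T.~Brough, Word problem languages for completely regular semigroups,
arXiv:2003.13608.

\bibitem{BCP}
T.~Brough, A.~J. Cain and M.~Pfeiffer, Context-free word problem
semigroups, in \textit{Developments in Language Theory}, Springer, 2019;
arXiv:1903.10493.

\bibitem{DDG}
Y.~Dandan, I.~Dolinka and V.~Gould, A group-theoretical interpretation of
the word problem for free idempotent generated semigroups,
arXiv:1802.02420.

\bibitem{Dolinka}
I.~Dolinka, Free idempotent generated semigroups: the word problem and
structure via gain graphs, arXiv:2003.10568.

\bibitem{Dunwoody85}
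M.~J. Dunwoody, The accessibility of finitely presented groups,
\textit{Invent. Math.} 81 (1985), 449--457.

\bibitem{EKO}
M.~Elder, M.~Kambites and G.~Ostheimer, On groups and counter automata,
\textit{Internat. J. Algebra Comput.} 18 (2008); arXiv:math/0611188.

\bibitem{Greibach78}
S.~A. Greibach, Remarks on blind and partially blind one-way multicounter
machines, \textit{Theoret. Comput. Sci.} 7 (1978), 311--324.

\bibitem{Hall49}
M.~Hall, Jr., Coset representations in free groups,
\textit{Trans. Amer. Math. Soc.} 67 (1949), 421--432.

\bibitem{Herbst91}
T.~Herbst, On a subclass of context-free groups,
\textit{RAIRO Inform. Th\'eor. Appl.} 25 (1991), 255--272.

\bibitem{Howie95}
J.~M. Howie, \textit{Fundamentals of Semigroup Theory},
Clarendon Press, 1995.

\bibitem{Howson54}
A.~G. Howson, On the intersection of finitely generated free groups,
\textit{J. London Math. Soc.} 29 (1954), 428--434.

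\bibitem{KambitesLoop}
M.~Kambites, The loop problem for monoids and semigroups,
\textit{Math. Proc. Cambridge Philos. Soc.} 143 (2007);
arXiv:math/0609293.

\bibitem{KambitesRees}
M.~Kambites, The loop problem for Rees matrix semigroups,
\textit{Semigroup Forum} 76 (2008); arXiv:math/0702691.

\bibitem{Levine}
A.~Levine, Subsets of groups with context-free preimages,
arXiv:2312.04191.

\bibitem{LyndonSchupp}
R.~C. Lyndon and P.~E. Schupp, \textit{Combinatorial Group Theory},
Springer, 1977.

\bibitem{Muller83}
D.~E. Muller and P.~E. Schupp, Groups, the theory of ends, and
context-free languages, \textit{J. Comput. System Sci.} 26 (1983),
295--310.

\bibitem{Ruskuc99}
N.~Ru\v{s}kuc, Presentations for subgroups of monoids,
\textit{J. Algebra} 220 (1999), 365--380.

\end{thebibliography}

\end{document}
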